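\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{outline}[theorem]{Outline}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\aff}{\mathbb A}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\Bu}{\mathcal B^{\phi}}
\newcommand{\hu}{h^{\phi}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\fC}{\mathfrak C}
\newcommand{\bC}{\overline{\mathfrak C}}
\newcommand{\vecd}{\vec d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Harmonic Maps to Buildings:\\ Two Apartments for the Berk--Nevins--Roberts Curve}
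\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katzarkov, Noll, Pandit and Simpson proved that the spectral curve of Berk, Nevins and Roberts has a universal building, which computes its WKB exponents and recovers its spectral network. A short proof of their theorem is given. The main observation is that any harmonic map with this spectral curve sends the upper half-plane into one apartment and the lower half-plane into another, and that these apartments meet in a wedge of angle $2\pi/3$. This follows from the trigonometric solution of the cubic. The spectral network is not used in the argument, and is read off at the end.
\end{abstract}

\tableofcontents

\section{Introduction}

For a second order differential equation with a large parameter, the exponential growth of solutions is measured by a tree, the leaf space of a quadratic differential. Berk, Nevins and Roberts \cite{BNR} found that equations of higher order show a further phenomenon: two Stokes lines may cross and give birth to a third. The resulting graphs are the spectral networks of Gaiotto, Moore and Neitzke \cite{GMN}. Drawing on work of Gromov--Schoen \cite{GS}, Kleiner--Leeb \cite{KL} and Parreau \cite{Par12}, Katzarkov, Noll, Pandit and Simpson \cite{KNPS} proposed that the tree should then be replaced by a universal building. Their main theorem confirms this for the equation of \cite{BNR}. The purpose of this paper is to give a simpler proof of that theorem.

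\subsection{The example and the theorem}

Let $X=\cc$, and let $\Sigma\subset T^*X$ be the curve
\[
p^3-3p+x=0 .
\]
It is branched over $x=\pm2$, and elsewhere it defines a three-valued form $\phi=\{\phi_1,\phi_2,\phi_3\}$, with $\phi_k=p_k\,dx$. Three kinds of objects are attached to $\Sigma$.

\medskip\noindent\textbf{Maps to buildings.}
A continuous map $h$ from $X$ to an affine building $\B$ of type $A_2$ is a \emph{$\phi$-map} if, outside a closed set of Hausdorff dimension zero, it locally takes values in one apartment and has differential $\re(\phi_1,\phi_2,\phi_3)$ there. It is \emph{harmonic} if it also minimizes energy locally, in the sense of \cite{KS}. (For locally minimizing maps to a metrically complete building, the bound on the exceptional set is automatic by \cite[Theorem 1.1]{BDM}.)

\medskip\noindent\textbf{WKB problems.}
Let $(\cE,\varphi)$ be an $SL_3$ Higgs bundle on $X$ with spectral curve $\Sigma$. Choose a holomorphic $SL_3$ connection $\nabla_0$ and a smooth hermitian metric of volume one. Let $T_{PQ}(t)$ be the transport from $P$ to $Q$ for $\nabla_t=\nabla_0-t\varphi$, and let $\vec\alpha_{PQ}(t)$ list the logarithms of its singular values in decreasing order. The problem is to find the growth rate of this vector as $t\to+\infty$. (For $\nabla_0+t\varphi$, pass to the dual bundle, which exchanges $P$ and $Q$.)

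\medskip\noindent\textbf{The spectral network.}
Three leaves of the foliation $\re(\phi_i-\phi_j)=0$ issue from a branch point of the sheets $i,j$. At a \emph{collision} of leaves of types $(ij)$ and $(jk)$, a leaf of type $(ik)$ is born. These curves form the spectral network. In the \emph{extended} network, each new leaf is also continued backwards.

\medskip
A point of a building is \emph{singular} if none of its neighborhoods lies in an apartment. The \emph{secant set} of a map $h:X\to\B$ is the union, over all apartments $A$, of the smallest intersection of half-apartments of $A$ that contains $A\cap h(X)$. It is the image pre-building of \cite[\S3.1]{KNPS}, and it contains the Finsler convex hull of any two points of $h(X)$.

\begin{theorem}[Katzarkov--Noll--Pandit--Simpson]\label{main}
There are a building $\Bu$ and a harmonic $\phi$-map $\hu:X\to\Bu$, with secant set $\cS$, having the following properties.
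\begin{enumerate}
\item Every $\phi$-map $h:X\to\B$ to a building with a complete system of apartments factors as $h=\psi\circ\hu$ for a folding map $\psi:\Bu\to\B$. The restriction $\psi|_{\cS}$ is uniquely determined by $h$. It preserves the vector distance, and hence the Euclidean and Finsler distances.
\item For every WKB problem with spectral curve $\Sigma$ and all $P,Q\in X$,
\[
\lim_{t\to\infty}\tfrac1t\,\vec\alpha_{PQ}(t)=\vecd\bigl(\hu(P),\hu(Q)\bigr).
\]
\item The preimage under $\hu$ of the singular set of $\Bu$ is the extended spectral network.
\end{enumerate}
\end{theorem}

Uniqueness is asserted on the pre-building, as in the precise statements of \cite[\S3.1, \S5.3]{KNPS}. It does not hold on all of $\Bu$; see Remark \ref{fano}.

\subsection{Earlier work and the present argument}

The proof in \cite{KNPS} starts from the ten regions cut out by the extended network. Each is placed in a sector, using pictures of the foliations and a regularity result proved by the maximum principle. Separate arguments treat the caustic and identify the images of the two collisions. Lemmas on attaching sectors then place ten ``maximal abelian regions'' in apartments, and a pre-building is glued from these. The example is revisited in \cite{KNPS2} through a general folding procedure, which is presented there as a sketch and is developed further in \cite{KPS}.

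Here these steps are replaced by Proposition \ref{two}. Horizontal lines off the real axis are non-critical, and they remain so when their ends are bent away from that axis. A whole rectangle is thus swept out by non-critical paths with common endpoints, so each half-plane lands in a single apartment. The factorization is then obtained in the projective plane at infinity, where one only has to join points and intersect lines.

Several ideas are taken from \cite{KNPS}: the use of non-critical paths and their convex hulls, the argument of Lemma \ref{phi-adm}, the building as a cone over a completed octagon, and the passage to an asymptotic cone. Related local-to-global principles are in \cite{Par15,KLP}. The completion of the octagon is Hall's free projective plane \cite{Hall}. The estimate in Section \ref{sec-wkb} follows the classical method of Birkhoff and Levinson \cite{Bir,Lev}. The quartic primitive of $p\,dx$ used below reflects the known relation of this equation to Pearcey's integral \cite{Hir}.

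\subsection{Organization and conventions}

Section \ref{sec-metric} lists the general facts that we quote about buildings and asymptotic cones. Sections \ref{sec-paths} and \ref{sec-wkb} show that $\phi$-maps and WKB limits share one property, called admissibility. Section \ref{sec-bnr} proves the theorem from that property. No result of \cite{KNPS} is assumed, and references to its sections follow the arXiv version. ``Building'' always means affine $\rr$-building of type $A_2$.

\section{Metric Preliminaries}\label{sec-metric}

\subsection{Buildings and their charts}

The model apartment is $\aff=\{v\in\rr^3: v_1+v_2+v_3=0\}$. The group $W_{\rm aff}$ is generated by translations and permutations of the coordinates. Put
\[
\xi=v_1-v_2,\qquad \eta=v_2-v_3,\qquad \fC=\{\xi>0,\ \eta>0\}.
\]
We write $a<c$ if $c-a\in\fC$, and then $\Diamond(a,c)$ denotes the parallelogram $(a+\bC)\cap(c-\bC)$.

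A building $\B$ is a CAT(0) space with an atlas of isometric embeddings $f:\aff\to\B$, called \emph{charts}, which is stable under $W_{\rm aff}$. The sets $f(\aff)$ are the apartments and the sets $f(\bC)$ are the sectors. Any two points lie in an apartment, and the \emph{vector distance} $\vecd(f(a),f(c))$ is $c-a$ with its coordinates sorted decreasingly.

A \emph{folding map} between buildings sends facets to facets and, on each apartment, is isometric on the closed pieces cut out by a locally finite family of lines. In particular it is $1$-Lipschitz.

A \emph{generalized triangle} is a two-colored bipartite graph of diameter $3$ and girth $6$, with all degrees at least $2$. These are the spherical buildings of type $A_2$, and any two edges lie in a hexagon. Edges are given length $\pi/3$. We use the following standard facts \cite{Par00,KL,Rou}.

\begin{itemize}
\item[(B1)] For charts $f,g$, the set $f^{-1}(g(\aff))$ is an intersection of half-apartments, and on it $g^{-1}f$ agrees with an element of $W_{\rm aff}$.
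\item[(B2)] Two sectors with a common vertex and opposite germs there lie in an apartment.
\item[(B3)] If the system of apartments is complete, a map $\aff\to\B$ that agrees with some chart on each bounded set is a chart.
\item[(B4)] The boundary at infinity $\partial\B$ is a generalized triangle, and so is the link of any $o\in\B$, with the angle metric. Each edge of $\partial\B$ bounds a unique sector with vertex $o$. Taking its germ defines a morphism from $\partial\B$ to the link.
\item[(B5)] The Euclidean cone over a generalized triangle is a building. Its apartments are the cones over the hexagons.
\end{itemize}

\begin{lemma}\label{agree}
The set where two charts agree is convex. If it contains points $a<c$, then it contains $\Diamond(a,c)$.
\end{lemma}

\begin{proof}
Convexity follows from uniqueness of geodesics. For the second claim use (B1): a half-apartment containing $a$ and $c$ contains $\Diamond(a,c)$, and an element of $W_{\rm aff}$ fixing $a$ and $c$ is the identity.
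\end{proof}

\subsection{Asymptotic cones}\label{sec-cone}

Let $M=SL_3(\cc)/SU_3$ be the space of hermitian norms of volume one on $\cc^3$. A basis $(y_1,y_2,y_3)$ of volume one defines a flat $F:\aff\to M$ by
\[
\Bigl\|\sum c_ky_k\Bigr\|_{F(v)}^2=\sum e^{2v_k}|c_k|^2 .
\]
These flats define a vector distance on $M$, as above. Fix a base point $m$, a sequence $t_n\to\infty$ and a non-principal ultrafilter $\omega$. By \cite{KL,Par00,Par12}:
\begin{itemize}
\item the ultralimit $M_\omega$ of $(M,d/t_n,m)$ is a building with a complete system of apartments;
\item its vector distance is $\lim_\omega\vecd/t_n$;
\item if $F_n$ are flats with $d(m,F_n(0))=O(t_n)$, then $v\mapsto[F_n(t_nv)]$ is a chart.
\end{itemize}

\section{Spectral Covers and Non-critical Paths}\label{sec-paths}

A polygonal path $\gamma:[0,1]\to X\setminus\{\pm2\}$ is \emph{non-critical} if the sheets can be numbered continuously along $\gamma$ so that
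\[
\re\phi_1(\dot\gamma)>\re\phi_2(\dot\gamma)>\re\phi_3(\dot\gamma)
\]
everywhere, on both sides of each corner. With this numbering, the path
\[
I_\gamma(s)=\re\int_0^s\gamma^*(\phi_1,\phi_2,\phi_3)
\]
in $\aff$ is increasing for the order $<$.

\begin{definition}
A continuous map $h:X\to\B$ is \emph{admissible} if there is a closed set $Z\subset X$ of Hausdorff dimension zero such that, for each non-critical path $\gamma$ avoiding $Z$, some chart $f$ satisfies $h\circ\gamma=f\circ I_\gamma$.
\end{definition}

\begin{lemma}\label{phi-adm}
Every $\phi$-map is admissible.
\end{lemma}

\begin{proof}
Let $\gamma$ be non-critical and avoid the exceptional set. Choose $0=s_0<\dots<s_m=1$ and charts $g_j$ such that $h\circ\gamma=g_j\circ I_\gamma$ on $[s_{j-1},s_{j+1}]$. Suppose inductively that a chart $f$ works on $[0,s_j]$, where $0<j<m$, and put $a=I_\gamma(s_j)$.

By Lemma \ref{agree}, $f=g_j$ on $\Diamond(I_\gamma(s_{j-1}),a)$, which is a neighborhood of $a$ in $a-\bC$. So the sectors $f(a-\bC)$ and $g_j(a+\bC)$ have opposite germs, and they lie in an apartment by (B2). Take the chart of this apartment that equals $f$ on $a-\bC$. It equals $g_j$ on the parallelogram, hence on $a+\bC$ by (B1). It therefore works on $[0,s_{j+1}]$.
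\end{proof}

\section{Singular Perturbations}\label{sec-wkb}

Consider a WKB problem, and identify the space of $\nabla_t$-flat sections with the fiber $\cE_0\cong\cc^3$. Let $h_t(x)\in M$ be the norm $y\mapsto\|y(x)\|$. Then
\begin{equation}\label{transport}
\vecd(h_t(P),h_t(Q))=\vec\alpha_{PQ}(t).
\end{equation}
On any disc, Gronwall's inequality gives $d(h_t(P),h_t(Q))\le Ct|P-Q|$ for $t\ge1$. So for $t_n$ and $\omega$ as in \S\ref{sec-cone}, with base point $h_t(0)$, we obtain a continuous map $h_\omega=[h_{t_n}]:X\to M_\omega$.

\begin{lemma}\label{wkb-adm}
The map $h_\omega$ is admissible.
\end{lemma}

\begin{proof}
Let $\gamma$ be non-critical. In a frame $e_1,e_2,e_3$ of eigenvectors of $\varphi$ along $\gamma$, flat sections satisfy $y'=(t\Lambda+B)y$. Here $\Lambda$ is diagonal with entries $\lambda_j=\phi_j(\dot\gamma)$, and $B$ is bounded and independent of $t$. After multiplying $e_j$ by $\exp\int B_{jj}$, we may assume that $B$ has zero diagonal.

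Fix $k$, and let $\delta_k$ be the $k$th coordinate vector. Then $y=z\exp(t\int_0^s\lambda_k)$ is a solution provided that $z=\delta_k+Kz$, where
\[
(Kz)_j(s)=\int_{s_j}^s\exp\Bigl(t\int_r^s(\lambda_j-\lambda_k)\Bigr)(Bz)_j(r)\,dr,
\qquad
s_j=\begin{cases}1,&j<k,\\ 0,&j\ge k.\end{cases}
\]
For $j\ne k$, non-criticality bounds the exponential by $e^{-\epsilon t|s-r|}$ with $\epsilon>0$. Hence, in the supremum norm,
\[
\|(Kz)_j\|\le \frac Ct\|z\|\quad(j\ne k),\qquad
\|(Kz)_k\|\le C\max_{j\ne k}\|z_j\|.
\]
Thus $K$ is uniformly bounded, while $K^2$ and $K\delta_k$ are $O(1/t)$. For large $t$ the Neumann series gives a solution $z=\delta_k+O(1/t)$. We obtain flat sections
\[
y_k(\gamma(s))=\exp\Bigl(t\int_0^s\lambda_k\Bigr)\bigl(e_k(s)+O(1/t)\bigr),\qquad k=1,2,3.
\]
Their volume, computed at $s=0$, tends to a non-zero limit. Rescale them to have volume one, and let $F_t$ be the flat they define. The last formula says that $h_t(\gamma(s))$ is at uniformly bounded distance from $F_t(tI_\gamma(s))$. So $h_\omega\circ\gamma=f\circ I_\gamma$ for the chart $f(v)=[F_{t_n}(t_nv)]$.
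\end{proof}

\section{The Berk--Nevins--Roberts Curve}\label{sec-bnr}

Let $H_+$ and $H_-$ be the closed upper and lower half-planes. Put
\[
w_1=(-2,1,1),\qquad w_2=(1,-2,1),\qquad w_3=(1,1,-2),
\]
and let $V=\{\xi\le0\le\eta\}$ be the wedge spanned by $w_1$ and $w_3$. It is a union of two adjacent sectors.

\begin{outline}
The proof of Theorem \ref{main} has four steps.
\begin{itemize}
\item[\emph{Step 1.}] Write down a primitive $u:X\to\aff$ of $\re\phi$ (\S\ref{sec-u}).
\item[\emph{Step 2.}] Complete two apartments glued along $V$ to a building $\Bu$, and map $H_\pm$ to these apartments by $u$ (\S\ref{sec-build}).
\item[\emph{Step 3.}] Show that every admissible map has the same form (\S\ref{sec-univ}).
\item[\emph{Step 4.}] Identify the extended network with the set where two coordinates of $u$ coincide (\S\ref{sec-net}).
\end{itemize}
\end{outline}

\subsection{Solving the cubic}\label{sec-u}

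Put $x=2\sin3\theta$, with $\theta=\sigma+i\tau$ and $|\sigma|<\pi/6$. This parametrizes the plane slit along $(-\infty,-2]$ and $[2,\infty)$. The signs of $\re x$ and $\im x$ are those of $\sigma$ and $\tau$. The roots of the cubic are
\[
p_1=2\sin(\theta+\tfrac{2\pi}3),\qquad p_2=2\sin\theta,\qquad p_3=2\sin(\theta-\tfrac{2\pi}3),
\]
so that
\begin{equation}\label{diff}
p_1-p_2=2\sqrt3\cos(\theta+\tfrac\pi3),\qquad p_2-p_3=2\sqrt3\cos(\theta-\tfrac\pi3).
\end{equation}
Recall that $\cos(\beta+i\tau)=\cos\beta\cosh\tau-i\sin\beta\sinh\tau$. For $0<|\beta|<\pi/2$ this has positive real part, and if $\tau>0$ its argument lies strictly between $0$ and $-\beta$. Thus both differences have positive real part on the slit plane, and for $\im x>0$ we have
\begin{equation}\label{arg}
-\tfrac\pi3-\sigma<\arg(p_1-p_2)<0<\arg(p_2-p_3)<\tfrac\pi3-\sigma .
\end{equation}

\begin{lemma}\label{slopes}
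With this numbering of the roots, a segment of direction $e^{i\beta}$ in the open upper half-plane is non-critical in each of the following cases:
\begin{enumerate}
\item $\beta=0$;
\item $0\le\beta\le\pi/6$, and the segment lies in $\re x\ge0$;
\item $-\pi/6\le\beta\le0$, and the segment lies in $\re x\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, adding $\beta$ keeps both arguments in \eqref{arg} inside $(-\pi/2,\pi/2)$.
\end{proof}

Since $x=3p-p^3$, we have $p\,dx=dS$ with
\[
S(p)=\tfrac32+\tfrac32p^2-\tfrac34p^4 .
\]
From $\sum p_k^2=6$ and $\sum p_k^4=18$ we get $\sum S(p_k)=0$. Therefore
\[
u=\re\bigl(S(p_1),S(p_2),S(p_3)\bigr)
\]
takes values in $\aff$, and $du=\re(\phi_1,\phi_2,\phi_3)$. Since $u(\bar x)=u(x)$, the boundary values on the two sides of each slit agree, and $u$ extends continuously to $X$. The reflection $x\mapsto-\bar x$ exchanges $u_1$ and $u_3$.

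The polynomial $S$ is real and even. On the slits two roots are conjugate, and on the imaginary axis $p_3=-\bar p_1$. In each case two coordinates of $u$ coincide, and the remaining root gives
\begin{equation}\label{rays}
u(x)=\begin{cases}
-\frac12S(2\cosh\tau)\,w_1,&x\in(-\infty,-2],\\[2pt]
-\frac12S(2i\sinh\tau)\,w_2,&x\in i\rr,\\[2pt]
-\frac12S(2\cosh\tau)\,w_3,&x\in[2,\infty).
\end{cases}
\end{equation}
The first and third coefficients are positive, and all three tend to $+\infty$ with $|x|$. Since $w_1+w_2+w_3=0$, it follows that
\begin{equation}\label{exhaust}
\begin{gathered}
\text{any bounded subset of $\aff$ lies in the triangle}\\
\text{with vertices $u(-n)$, $u(in)$, $u(n)$ for all large $n$.}
\end{gathered}
\end{equation}

We regard $\xi$ and $\eta$ as functions on $X$ through $u$. They increase strictly along horizontal segments of the slit plane, and $\xi(2)=\eta(-2)=0$. So $u$ maps $(-2,2)$ to the interior of $V$, and $u(\rr)\subset V$. Finally, by \eqref{arg}, $\xi$ increases strictly along upward segments of $H_+$. As it vanishes on $[2,\infty)$, we get
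\begin{equation}\label{xipos}
\xi(x)>0\qquad\text{if }\re x\ge2\text{ and }\im x\ne0 .
\end{equation}

\subsection{The building and its harmonic map}\label{sec-build}

\begin{construction}
Let $\Gamma_0$ be the octagon with vertex set $\mathbb Z/8$, colored by parity. To obtain $\Gamma_{n+1}$ from $\Gamma_n$, take each pair of vertices of the same color with no common neighbor, and join both to a new vertex. This creates no $4$-cycle. In $\Gamma=\bigcup\Gamma_n$ any two vertices of the same color have a common neighbor, so $\Gamma$ is a generalized triangle. Put $\Bu=\Cone(\Gamma)$.

The graph $\Gamma_1$ has four new vertices $m_k=m_{k+4}$, where $m_k$ is adjacent to $k$ and $k+4$. Let $\Theta\subset\Gamma_1$ be the union of the hexagons
\[
(0,1,2,3,4,m_0)\qquad\text{and}\qquad(0,7,6,5,4,m_0).
\]
Give the even vertices the type of the rays $\rr_+w_k$. Let $j_\pm:\aff\to\Bu$ be the charts of these two hexagons that send the rays through $w_3$ and $w_1$ to the rays $0$ and $4$. They agree exactly on $V$. Since $u(\rr)\subset V$, we may define a continuous map by
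\[
\hu=j_\pm\circ u\quad\text{on }H_\pm .
\]
\end{construction}

\begin{lemma}\label{hu}
The map $\hu$ is a harmonic $\phi$-map, and its secant set $\cS$ lies in $\Cone(\Gamma_1)$.
\end{lemma}

\begin{proof}
On the slit plane, $\hu$ is locally $j_+\circ u$ or $j_-\circ u$. Near a point $x>2$, by \eqref{rays} and \eqref{xipos}, it maps the two sides of the slit to the adjacent sectors $j_\pm(\bC)$. In a chart containing both sectors it reads $(u_1,u_2,u_3)$ above the slit and $(u_2,u_1,u_3)$ below. These continue each other analytically, since crossing the slit exchanges $p_1$ and $p_2$. The case $x<-2$ is symmetric. So $\hu$ is a $\phi$-map, harmonic away from $\pm2$.

Near $\hu(2)$ the building is the product of a line, with coordinate $v_3$, and a tree with one vertex. The first component of $\hu$ is the harmonic function $u_3$. The holomorphic function $(S(p_1)-S(p_2))^2$ has a triple zero at $2$, so $|\xi|=|\re\zeta^{3/2}|$ in a local coordinate $\zeta$. The three local components of $\{\xi\ne0\}$ are $\{\xi<0\}$ and $\{\xi>0\}\cap H_\pm$. They map to three different edges of the tree, at distance proportional to $|\xi|$ from the vertex. So the second component of $\hu$ is the projection to the leaf space of $\zeta\,d\zeta^2$, the basic example of a harmonic map to a tripod (\cite{GS}, \cite[\S3.8]{DM}). The point $-2$ is symmetric.

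Now let $A$ be an apartment. The set $A\cap\hu(X)$ lies in the convex cone spanned by the rays of $A$ over vertices of $\Theta$, and this cone is an intersection of half-apartments. It is obtained by filling in between pairs of such rays at angle $\pi/3$ or $2\pi/3$. The corresponding vertices are adjacent in $\Theta$, or have their unique common neighbor in $\Gamma_1$. Hence $\cS\subset\Cone(\Gamma_1)$.
\end{proof}

\begin{lemma}\label{rigid}
Let $\kappa$ be a color-preserving morphism from $\Gamma$ to a generalized triangle. If $\kappa$ is injective on the octagon, then it preserves the distance between any two points of $\Gamma_1$.
\end{lemma}

\begin{proof}
We have $\kappa(m_k)\ne\kappa(k\pm1)$, since otherwise the images of $k\pm1,\dots,k\pm4$ would form a $4$-cycle. So $\kappa$ sends paths without backtracking in $\Gamma_1$ to paths without backtracking. Each $m_k$ is within three edges of every vertex of the octagon, so any two vertices of $\Gamma_1$ are joined in $\Gamma_1$ by at most four edges. As the target has girth $6$, distinct vertices of $\Gamma_1$ stay distinct and non-adjacent ones stay non-adjacent.

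In a generalized triangle, two distinct non-adjacent vertices are two or three edges apart, according to their colors. So distances between vertices of $\Gamma_1$ are preserved. These determine the distances between points on edges.
\end{proof}

\begin{proposition}\label{extend}
Let $f_\pm$ be charts of a building $\B$ that agree exactly on $V$. There is a folding map $\psi:\Bu\to\B$, with $\psi\circ j_\pm=f_\pm$, that preserves the vector distance on $\Cone(\Gamma_1)$.
\end{proposition}

\begin{proof}
The charts $f_\pm$ define a morphism $\iota:\Theta\to\partial\B$. Extend it inductively to $\Gamma$, sending each new vertex to a common neighbor of the images of the two vertices that produced it. Put $o=f_\pm(0)$. Let $\psi$ send the sector over an edge $e$ to the sector with vertex $o$ and boundary $\iota(e)$, by the isometry respecting colors. This is a folding map with $\psi\circ j_\pm=f_\pm$.

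If $f_+(v)=f_-(v')$, then $v$ and $v'$ are equidistant from every point of $V$, so $v=v'\in V$. Thus $\psi$ is injective on $\Cone(\Theta)$, and Lemma \ref{rigid} applies to the induced morphism from $\Gamma$ to the link of $o$.

Let $y,z\in\Cone(\Gamma_1)$. We have shown that $\psi$ preserves their distances to the cone point and the angle they subtend there. The law of cosines holds at the cone point, and its CAT(0) form in $\B$ gives $d(\psi y,\psi z)\ge d(y,z)$. On the other hand, the sectors cut the segment $[y,z]$ into finitely many pieces, and $\psi$ preserves the vector length of each. So the image of $[y,z]$ is a geodesic. Vector lengths add along geodesics, and hence $\vecd(\psi y,\psi z)=\vecd(y,z)$.
\end{proof}

\subsection{Factorization and WKB exponents}\label{sec-univ}

The universal property holds for all admissible maps.

\begin{theorem}\label{universal}
The conclusions of Theorem \ref{main}(1) hold for every admissible map $h$ to a building with a complete system of apartments.
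\end{theorem}

\begin{proof}
Proposition \ref{two} below gives charts $f_\pm$, agreeing exactly on $V$, with $h=f_\pm\circ u$ on $H_\pm$. The map $\psi$ of Proposition \ref{extend} then satisfies $\psi\circ\hu=h$, and it preserves the vector distance on $\Cone(\Gamma_1)\supset\cS$.

Let $\psi'$ be another folding map with $\psi'\circ\hu=h$. It is $1$-Lipschitz, and geodesics in $\B$ are unique. So if $\psi'$ agrees with $\psi$ at two points of $\Cone(\Gamma_1)$, it does so on the segment between them. By \eqref{exhaust} the two maps agree on $j_\pm(\aff)$. The rest of $\Cone(\Gamma_1)$ is covered by segments joining the rays $k$ and $k+4$, so they agree there too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Part (1) follows from Theorem \ref{universal} and Lemma \ref{phi-adm}. By Lemma \ref{wkb-adm}, Theorem \ref{universal} also applies to $h_\omega$. With \eqref{transport} it gives
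\[
\lim\nolimits_\omega\tfrac1{t_n}\,\vec\alpha_{PQ}(t_n)=\vecd\bigl(h_\omega(P),h_\omega(Q)\bigr)=\vecd\bigl(\hu(P),\hu(Q)\bigr).
\]
This holds for every sequence $t_n\to\infty$, so the ordinary limit exists and has the stated value.
\end{proof}

It remains to prove the key statement.

\begin{proposition}\label{two}
Let $h$ be an admissible map to a building with a complete system of apartments. There are charts $f_\pm$ such that $h=f_\pm\circ u$ on $H_\pm$, and they agree exactly on $V$.
\end{proposition}

\begin{proof}
\emph{Rectangles.} Fix $n\ge1$. Choose $N\ge3n$ such that $P=-N+in$ and $Q=N+in$ are outside $Z$. For $0<b<n$, let $\gamma_b$ be the polygonal path
\[
P\ \longrightarrow\ -n+ib\ \longrightarrow\ n+ib\ \longrightarrow\ Q .
\]
Its slopes are at most $1/2<\tan(\pi/6)$ in absolute value, so it is non-critical by Lemma \ref{slopes}. Away from $P$ and $Q$ these paths are disjoint, and $b$ is a locally Lipschitz function on their union. Since $Z$ has dimension zero, almost every $\gamma_b$ avoids $Z$.

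For each such $b$ there is a chart $g_b$ with $h=g_b\circ u$ along $\gamma_b$. All these charts agree at $u(P)<u(Q)$. By Lemma \ref{agree} they agree on $\Diamond(u(P),u(Q))$, which contains every $u(\gamma_b)$. Let $f_n$ be one of them. Then $h=f_n\circ u$ along almost every $\gamma_b$. By continuity this holds on the rectangle $R_n=[-n,n]+i[0,n]$.

\smallskip
\emph{Half-planes.} For $m\ge n$, the charts $f_m$ and $f_n$ agree on $u(R_n)$, hence on its convex hull. By \eqref{exhaust}, the sequence $f_n$ is eventually constant on each bounded set. Its limit $f_+$ is a chart by (B3), and $h=f_+\circ u$ on $H_+$. The conjugate paths give $f_-$.

\smallskip
\emph{The intersection.} The closed convex set $E=\{f_+=f_-\}$ contains $u(\rr)$. In the coordinates $(\xi,\eta)$, formula \eqref{rays} gives $u(-n)=(-L,0)$ and $u(n)=(0,L)$, where $L\to\infty$ with $n$. By Lemma \ref{agree}, $E$ contains $[-L,0]\times[0,L]$. Hence $E\supset V$.

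Choose a real $x>2$ outside $Z$. The roots over $x$ are one real number and a non-real conjugate pair, so their imaginary parts are distinct. A short vertical segment through $x$ is therefore non-critical, and $h$ is injective on it. Since $u(x+i\epsilon)=u(x-i\epsilon)$, this point of $\aff$ is outside $E$ for small $\epsilon>0$. So $u(x)$ is on the boundary of $E$. It is also an interior point of the edge $\rr_+w_3$ of $V\subset E$, so the supporting line of $E$ there must be $\{\xi=0\}$. Thus $E\subset\{\xi\le0\}$. A point $x<-2$ gives $E\subset\{\eta\ge0\}$ in the same way, and $E=V$.
\end{proof}

\begin{remark}\label{fano}
The map $\psi$ need not be unique on all of $\Bu$. View the octagon as a quadrilateral $a_1a_2a_3a_4$ in the projective plane $\Gamma$, with diagonal points
\[
d_1=a_1a_2\cap a_3a_4,\qquad d_2=a_2a_3\cap a_4a_1,\qquad d_3=a_1a_3\cap a_2a_4 .
\]
Embed the quadrilateral in the Fano plane, where its diagonal points become collinear. The line $d_1d_2$ of $\Gamma$ then has the same image as the line through $d_1d_3\cap a_2a_3$ and $d_2d_3\cap a_1a_2$. The new vertex produced by these two lines may be sent to any of three points. This gives different factorizations of one $\phi$-map to the cone over the Fano plane.
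\end{remark}

\subsection{Recovering the spectral network}\label{sec-net}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Every vertex of $\Theta$ has degree at least three in $\Gamma_2$. So the singular points of $\Bu$ in $j_\pm(\aff)$ are exactly the points of the three walls through the origin. Their preimage in $X$ is
\[
\{\xi=0\}\cup\{\eta=0\}\cup\{\xi+\eta=0\}.
\]

On a horizontal line $\im x=b\ne0$, the function $\xi$ increases strictly. It is positive at $2+ib$ by \eqref{xipos}. It tends to $-\infty$ on the left, because $\re(p_1-p_2)\ge\sqrt3$ for $\re x\le0$ by \eqref{diff}. So it has exactly one zero, which depends continuously on $b$. On the real axis $\xi$ is negative for $x<2$ and zero for $x\ge2$, so this zero tends to $2$ as $b\to0$. Hence $\{\xi=0\}$ consists of $[2,\infty)$ and two curves from $2$ to infinity. These are the three leaves of type $(12)$ issuing from $2$. By symmetry, $\{\eta=0\}$ consists of the three leaves of type $(23)$ issuing from $-2$.

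The function $\xi+\eta=u_1-u_3$ increases along horizontal lines, strictly off the slits, and vanishes on $i\rr$. Its zero set is therefore $i\rr$, a leaf of type $(13)$. The collisions $\xi=\eta=0$ lie on this leaf. By \eqref{rays} they are given by $y=2\sinh\tau$ with $y^4+2y^2=2$, so there are exactly two. Thus $i\rr$ is the union of the two new leaves and their backward continuations. There are no other crossings, and the three zero sets make up the extended network.
\end{proof}

\section{Outlook}

The argument depends on the fact that this particular surface is covered by two pieces, each of which must map into one apartment. It does not address the conjecture of \cite{KNPS} that every smooth spectral cover has a universal building. A natural question is which other polynomial spectral curves admit so small a decomposition, independent of their spectral networks.

\end{document}
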